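\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nz}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Poset Ramsey number $R(P,Q_n)$.\\ The density of blockers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q_N$ be the family of all subsets of $\{1,\dots,N\}$, ordered by inclusion. An $n$-blocker is a subfamily of $Q_N$ that meets every induced copy of $Q_n$. In a blue/red coloring without a red $Q_n$, the blue vertices form an $n$-blocker.

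We determine how sparse and how small a blocker can be, up to logarithmic factors in the exponent. For $n\le N\le cn^2/\ln n$ the least possible density is $\exp(-\widetilde\Theta(n^2/N))$. For $n\le N\le cn^4/\ln^3 n$ the least possible size is
$$2^{N-\widetilde\Theta\left((n^4/N)^{1/3}\right)}.$$
This gives an Erd\H{o}s--Szemer\'edi theorem for the Boolean lattice: if blue has density at most $\eta$ in each layer of $Q_N$, there is a red induced Boolean lattice of dimension $\widetilde\Omega(\sqrt{N\ln(1/\eta)})$, and this is tight up to a factor $\ln N$ when $2^{-N}\le\eta\le 1/N$. For exponentially large antichains $A_t$ we also determine the second-order term of $R(A_t,Q_n)$ up to a logarithmic factor.
\end{abstract}

\section{Introduction}

\subsection{Basic setting and background}

The \textit{Boolean lattice} $Q_N$ consists of the subsets of $[N]=\{1,\dots,N\}$, ordered by inclusion. Its members are called \textit{vertices}, and those of size $k$ form \textit{layer} $k$. An \textit{embedding} of a poset $P$ is a map $\phi\colon P\to Q_N$ such that $X\le Y$ holds exactly when $\phi(X)\subseteq\phi(Y)$. Its image is a \textit{copy} of $P$, so all copies in this paper are induced. The \textit{poset Ramsey number} $R(P,Q_n)$ of Axenovich and Walzer \cite{AW} is the least $N$ for which each blue/red coloring of $Q_N$ has a blue copy of $P$ or a red copy of $Q_n$.

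Call $\cB\subseteq Q_N$ an \textit{$n$-blocker} if it intersects every copy of $Q_n$. The name follows Axenovich and Winter \cite{QnN}, who used it for a closely related notion. Then $R(P,Q_n)>N$ if and only if some $n$-blocker in $Q_N$ contains no copy of $P$. An upper bound on $R(P,Q_n)$ is thus a statement that blockers are rich. The most basic question of this kind is how large a blocker has to be.

The \textit{density} of $\cB$ in layer $k$ is $d_k(\cB)=|\cB\cap\binom{[N]}{k}|/\binom Nk$. For $1\le n\le N$ we put
$$\beta(N,n)=\min_{\cB}\ \max_k d_k(\cB)\qquad\text{and}\qquad b(N,n)=\min_{\cB}|\cB|,$$
where $\cB$ runs over the $n$-blockers in $Q_N$. Note that $2^N-b(N,n)$ is the Tur\'an number of $Q_n$, i.e.\ the largest size of a family in $Q_N$ without a copy of $Q_n$.

\subsection{Summary of known results}

In the diagonal case, for large $n$,
$$2^{-13}(n/\ln n)^{3/2}<R(Q_n,Q_n)\le n^2-(1-o(1))\,n\log_2 n,$$
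by Gajdzica, Hodor and Micek \cite{GHM} and by Axenovich and Winter \cite{AWdiag}, respectively. Winter \cite{thesis} conjectured that $R(Q_n,Q_n)=o(n^2)$. In other words, a monochromatic Boolean lattice of dimension about $\sqrt N$ can always be found in $Q_N$, and it is open whether one can do substantially better. For graphs, Erd\H{o}s and Szemer\'edi \cite{ES} showed that the usual Ramsey bound improves when one color is rare. We prove the corresponding statement here.

Tur\'an numbers in $Q_N$ have mostly been studied for a fixed forbidden poset and large $N$, see Methuku and P\'alv\"olgyi \cite{MP} and M\'eroueh \cite{Mer}. When $n$ grows like a power of $N$, the general bounds we know of are the elementary ones. Since $Q_N$ splits into $2^{N-n}$ subcubes of dimension $n$,
$$b(N,n)\ge 2^{N-n}\qquad\text{and}\qquad\beta(N,n)\ge 2^{-n}.$$
Subcubes alone cannot give much more: Ellis, Ivan and Leader \cite{EIL} showed that they can all be met by a family of density exponentially small in $n$. Conversely, the complement of the $n$ middle layers is a blocker, so $b(N,n)\le 2^{N+1-\Omega(n^2/N)}$. A much sparser blocker occurs in \cite{GHM}. For $N$ of order $(n/\ln n)^{3/2}$, the blue vertices of the random coloring used there have density $\exp(-\Omega(\sqrt{n\ln n}))$.

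Finally, let $A_t$ be the antichain on $t$ vertices. Winter \cite{W3} proved that $R(A_t,Q_n)=n+3$ for $3\le t\le\log_2\log_2 n$. For very large $t$ one has
$$\alpha(t)\le R(A_t,Q_n)\le \alpha(t)+n,$$
see \cite{AW,W3}, where $\alpha(t)=\log_2t+O(\log\log t)$ is the least dimension of a Boolean lattice containing $A_t$.

\subsection{New results}

In the statements below, $c$ and $C$ are positive absolute constants, which may differ between statements. Our main result is the following lower bound.

\begin{theorem}\label{thm:lower}
For all $1\le n\le N$,
$$\beta(N,n)\ge\frac14\exp\left(-C\,\frac{n^2}{N}\,\ln^2\frac{eN}{n}\right).$$
\end{theorem}

\noindent The term $n^2/N$ is the correct one.

\begin{theorem}\label{thm:upper}
If $2\le n\le N\le cn^2/\ln n$, then $\beta(N,n)\le\exp(-cn^2/N)$.
\end{theorem}

\noindent Read in terms of colorings, the two theorems say the following.

\begin{corollary}\label{cor:ES}
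Let $0<\eta\le 1/16$. Every blue/red coloring of $Q_N$ in which blue has density at most $\eta$ in each layer contains a red copy of $Q_n$ whenever
$$n\le\min\left\{N,\ c\,\frac{\sqrt{N\ln(1/\eta)}}{\ln(eN)}\right\}.$$
If $\eta\le 1/N$ and $N\ge2$, then some such coloring has no red copy of $Q_n$ for any $n\ge C\sqrt{N\ln(1/\eta)}$.
\end{corollary}

For the size of a blocker a different exponent appears, and neither of the elementary bounds is close to it.

\begin{theorem}\label{thm:size}
Let $2\le n\le N\le cn^4/\ln^3n$ and $\Delta=(n^4/N)^{1/3}$. Then
$$2^{N-C\Delta\ln^{4/3}(eN/n)}\le b(N,n)\le 2^{N-c\Delta}.$$
\end{theorem}

\noindent For example, take $n=\sqrt N$. The smallest fraction of $Q_N$ whose removal destroys all copies of $Q_n$ is $\exp(-N^{1/3+o(1)})$, while the elementary bounds place it between $2^{-\sqrt N}$ and a constant.

\begin{corollary}\label{cor:anti}
Let $L=\log_2t$ satisfy $2\le n\le L\le cn^4/\ln^3n$. Then
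$$L+c\left(\frac{n^4}{L}\right)^{1/3}\le R(A_t,Q_n)\le L+C\left(\frac{n^4}{L}\right)^{1/3}\ln^{4/3}\frac{eL}{n}.$$
\end{corollary}

We do not settle Winter's conjecture, and we do not improve the bounds on $R(Q_n,Q_n)$ itself. Corollary \ref{cor:ES} goes beyond dimension $\sqrt N$ only if $\ln(1/\eta)$ is larger than $\ln^2N$.

Section \ref{sec:prelim} collects the tools. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, and Theorem \ref{thm:upper} and Corollary \ref{cor:ES} in Section \ref{sec:upper}. Section \ref{sec:size} contains the proofs of Theorem \ref{thm:size} and Corollary \ref{cor:anti}. In Section \ref{sec:summary} we discuss the origins of the method and some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and facts on relative entropy}

All probability spaces are finite. Let $\mu_p$ be the distribution on $Q_N$ in which each element of $[N]$ is present independently with probability $p$. For distributions $\nu$ and $\mu$, the \textit{relative entropy} is
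$$D(\nu\|\mu)=\sum_x\nu(x)\ln\frac{\nu(x)}{\mu(x)}.$$
For a random set $S$ we write $D(S\|\mu)$ for the relative entropy of its distribution, and $D(S\mid\cF\,\|\,\mu)$ for the expected relative entropy of its conditional distribution given $\cF$. The relative entropy of two Bernoulli distributions is denoted by $d(a\|p)$.

Besides non-negativity and the chain rule, we use the following standard inequalities, see e.g.\ \cite{CT}. For every real function $U$ and every event $\mathcal E$,
\begin{align}
\E_\nu U&\le D(\nu\|\mu)+\ln\E_\mu e^U,\label{eq:DV}\\
D(\nu\|\mu)&\ge\nu(\mathcal E)\ln\frac1{\mu(\mathcal E)}-\ln2,\label{eq:event}\\
d(a\|p)&\le\frac{(a-p)^2}{p(1-p)}.\label{eq:chi}
\end{align}

For $S\subseteq[N]$, the \textit{noisy copy} $\Nz_{s,p}(S)$ is obtained as follows. Each element of $[N]$ is resampled with probability $s$, independently of the others. A resampled element is present with probability $p$, and every other element keeps its status in $S$. A function $g$ on $Q_N$ \textit{ignores} $i$ if $g(Z)$ depends only on $Z\setminus\{i\}$.

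\subsection{Chains in blockers}

The Chain Lemma is due to Gr\'osz, Methuku and Tompkins \cite{GMT}. We use it in the form given by Axenovich and Winter \cite{QnV}; a proof can also be found in \cite{W3}.

\begin{lemma}[Chain Lemma]\label{lem:chain}
Let $\cB\subseteq Q_N$ be an $n$-blocker. Let $[N]=\cX\cup\cY$ be a partition with $|\cX|\ge n$, and let $y_1,\dots,y_k$ be any ordering of $\cY$. Then there are sets $X_0\subseteq\dots\subseteq X_k\subseteq\cX$ such that $X_i\cup\{y_1,\dots,y_i\}\in\cB$ for all $0\le i\le k$.
\end{lemma}

\noindent The lemma is usually stated for $|\cX|=n$. This makes no difference, because an $n$-blocker is an $n'$-blocker for all $n'\ge n$.

\subsection{Copies of a Boolean lattice}

\begin{lemma}[Axenovich and Walzer \cite{AW}]\label{lem:embed}
Every copy of $Q_n$ in $Q_N$ is the image of an embedding $\phi$ of the lattice of subsets of some $n$-element set $\cX\subseteq[N]$, with $\phi(X)\cap\cX=X$ for all $X\subseteq\cX$.
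\end{lemma}

\section{Lower bound on $\beta(N,n)$}\label{sec:lower}

By the Chain Lemma, a random chain can be pushed into a blocker by choosing when to insert $n$ random elements. We show that a typical vertex of the resulting chain is close to a product measure in relative entropy.

This cannot be seen from one vertex alone, since $n$ elements suffice to push a single random set into a linear code of density $2^{-\Omega(n)}$. Instead we argue along the chain. Suppose that the presence of an element can be predicted from a noisy copy of the current vertex. Then the noisy copy also predicts either the next step or the previous step of the random chain. But the inserted elements can supply only little information about these steps in total.

\subsection{Two lemmas on noise}

The first lemma says that a growing set can only become more visible behind a fixed random background.

\begin{lemma}\label{lem:mono}
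Let $A\subseteq A'$ be random subsets of $[N]$. Let $0<\sigma<1$, and let $R\sim\mu_\sigma$ be independent of $(A,A')$. Then
$$D(A\cup R\,\|\,\mu_\sigma)\le D(A'\cup R\,\|\,\mu_\sigma).$$
\end{lemma}

\begin{proof}
The density of $A\cup R$ with respect to $\mu_\sigma$ is
$$\rho(Z)=\E\big[\sigma^{-|A|}\one\{A\subseteq Z\}\big].$$
This is an increasing function of $Z$. In particular $\rho(A'\cup R)\ge\rho(A\cup R)>0$ almost surely. Since $D(A'\cup R\,\|\,\rho\mu_\sigma)\ge0$, we get
\[D(A'\cup R\,\|\,\mu_\sigma)\ge\E\ln\rho(A'\cup R)\ge\E\ln\rho(A\cup R)=D(A\cup R\,\|\,\mu_\sigma).\qedhere\]
\end{proof}

The second lemma bounds relative entropy in terms of predictability. Let $S$ be a random subset of $[N]$, and let $0<p<1$ and $0<s\le1$. With $Z=\Nz_{s,p}(S)$, define
$$\Gamma_{s,p}(S)=\sum_{i\in[N]}\E\Big[\big(\PP(i\in S\mid Z\setminus\{i\})-p\big)^2\Big].$$
Clearly $\Gamma_{s,p}(S)\le N$.

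\begin{lemma}\label{lem:area}
For every random set $S$ and $0<p<1$,
$$D(S\|\mu_p)\le\frac1{p(1-p)}\int_0^1\ln(1/s)\,\Gamma_{s,p}(S)\,ds.$$
\end{lemma}

\begin{proof}
Give each element $i$ its own resampling probability $s_i$. Call the resulting noisy copy $Z$, and put $F(s_1,\dots,s_N)=D(Z\|\mu_p)$. The function $F$ is continuous on $[0,1]^N$ and continuously differentiable on $(0,1]^N$. Moreover, $F(0,\dots,0)=D(S\|\mu_p)$ and $F(1,\dots,1)=0$.

Fix $i$, and let $\pi=\PP(i\in S\mid Z\setminus\{i\})$. Then
$$a:=\PP(i\in Z\mid Z\setminus\{i\})=p+(1-s_i)(\pi-p).$$
By the chain rule, $F$ is the sum of $\E\,d(a\|p)$ and a term which does not depend on $s_i$. The distribution of $\pi$ does not depend on $s_i$ either. Hence
$$-\frac{\partial F}{\partial s_i}=\E\left[(\pi-p)\left(\ln\frac ap-\ln\frac{1-a}{1-p}\right)\right].$$
Let $s_i<1$. Both $a/p$ and $(1-a)/(1-p)$ are at least $s_i$. As $\ln x/(x-1)$ is positive and decreasing, every $x\ge s_i$ satisfies
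$$|\ln x|\le|x-1|\,\frac{\ln(1/s_i)}{1-s_i}.$$
Together with $|a-p|=(1-s_i)|\pi-p|$, this yields
$$-\frac{\partial F}{\partial s_i}\le\ln(1/s_i)\left(\frac1p+\frac1{1-p}\right)\E(\pi-p)^2.$$
Now sum over $i$ and integrate along the diagonal $s_1=\dots=s_N$.
\end{proof}

\subsection{Predicting a random chain}\label{sec:predict}

Let $0<\eps\le1/2$, let $M$ be a positive multiple of $3$, and put $h=(1-\eps)/M$. Give each $i\in[N]$ an independent label $\tau(i)\in[M]\cup\{*\}$, where $*$ has probability $\eps$ and each $j\in[M]$ has probability $h$. We think of $\tau(i)\in[M]$ as the time at which $i$ arrives. Define
$$\cX=\{i:\tau(i)=*\},\qquad Y_j=\{i:\tau(i)\in[j]\},\qquad\cF_j=(Y_0,\dots,Y_j),$$
with $Y_0=\varnothing$. Given $\cF_{j-1}$, the elements outside $Y_{j-1}$ arrive at time $j$ independently, each with probability
$$\lambda_j=\frac{h}{1-(j-1)h}.$$
We work with the middle third $J=\{M/3+1,\dots,2M/3\}$ of the times. It is invariant under $j\mapsto M+1-j$, and
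\begin{equation}\label{eq:lambda}
\frac1{2M}\le h\le\lambda_j\le3h\le\frac3M\qquad\text{for }j\in J.
\end{equation}

In the next lemma the sets $A_j$ may depend on all of $\tau$, including the future.

\begin{lemma}\label{lem:predict}
Let $A_1\subseteq\dots\subseteq A_M\subseteq\cX$ be arbitrary functions of $\tau$, and let $T_j=A_j\cup Y_{j-1}$. Let $0<s\le1$. For $j\in J$ and $i\in[N]$, let $p_j\in[\frac14,\frac34]$, and let $g_{j,i}\colon Q_N\to[-1,1]$ be a function that ignores $i$. For $S\subseteq[N]$ put
$$G_{j,i}(S)=\E\,g_{j,i}(\Nz_{s,p_j}(S)),\qquad V_{j,i}(S)=\E\big[g_{j,i}(\Nz_{s,p_j}(S))^2\big].$$
Then
\begin{multline*}
\sum_{j\in J}\sum_{i\in[N]}\E\Big[G_{j,i}(T_j)\big(\one\{\tau(i)=j\}-\lambda_j\one\{i\notin T_j\}\big)\Big]\\
\le\frac{192N\eps^2}{s}+\frac13\sum_{j\in J}\lambda_j\sum_{i\in[N]}\E\,V_{j,i}(T_j).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\sigma=s/4$, and let $R\sim\mu_\sigma$ be independent of $\tau$. Put $A_0=\varnothing$ and $B_j=A_j\cup R$. Let
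$$I_j=I(Y_j;B_j\mid\cF_{j-1})\ge0$$
be the conditional mutual information between $B_j$ and the $j$-th step of the chain.
\medskip

\noindent\textbf{Claim 1:} $\sum_{j\in J}I_j\le36N\eps^2/s$.

\noindent\textit{Proof of Claim 1:} Write $\Phi(j,k)=D(B_j\mid\cF_k\,\|\,\mu_\sigma)$. In terms of conditional entropy, $\Phi(j,k)=-H(B_j\mid\cF_k)-\E\ln\mu_\sigma(B_j)$. Therefore
$$I_j=\Phi(j,j)-\Phi(j,j-1).$$
Lemma \ref{lem:mono}, applied conditionally on $\cF_{j-1}$, gives $\Phi(j,j-1)\ge\Phi(j-1,j-1)$. So the sum telescopes. With $m=2M/3$, and using Lemma \ref{lem:mono} once more for $A_m\subseteq\cX$,
$$\sum_{j=1}^mI_j\le\Phi(m,m)\le D(\cX\cup R\mid\cF_m\,\|\,\mu_\sigma).$$
Given $\cF_m$, the set $\cX$ contains each element outside $Y_m$ independently with probability $\delta=\eps/(1-mh)\le3\eps$, and it contains no element of $Y_m$. By \eqref{eq:chi}, the last expression is at most
$$N\,d\big(\sigma+(1-\sigma)\delta\,\|\,\sigma\big)\le N\delta^2/\sigma\le36N\eps^2/s.$$
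This proves the claim.
\medskip

\noindent\textbf{Claim 2:} For $j\in J$ and $i\in[N]$ there is a function $f_{j,i}\colon Q_N\to[-1,1]$ that ignores $i$ and satisfies, for every fixed $S\subseteq[N]$,
$$\E f_{j,i}(S\cup R)=\tfrac14G_{j,i}(S)\qquad\text{and}\qquad\E\big[f_{j,i}(S\cup R)^2\big]\le\tfrac1{16}V_{j,i}(S).$$

\noindent\textit{Proof of Claim 2:} Write $p=p_j$ and $q=1-s(1-p)$. Since $\sigma q\le sp\le q$, there is an $x\in[0,q]$ with $\sigma q+(1-\sigma)x=sp$. Let $\mathsf K$ be the random map that, independently for all elements, keeps a present element with probability $q$ and adds an absent element with probability $x$. Then $\mathsf K(S\cup R)$ has the same distribution as $\Nz_{s,p}(S)$. Take $f_{j,i}(Z)=\frac14\E\,g_{j,i}(\mathsf K(Z))$. The equality is immediate, and the inequality follows from Jensen's inequality. This proves the claim.
\medskip

Fix $j\in J$, and define
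$$u_i=f_{j,i}(T_j\cup R)\,\one\{i\notin T_j\cup R\},\qquad U=\sum_{i\in[N]}u_i\big(\one\{\tau(i)=j\}-\lambda_j\big).$$
Since $T_j\cup R=B_j\cup Y_{j-1}$, the numbers $u_i$ are determined by $(\cF_{j-1},B_j)$. They vanish for $i\in Y_{j-1}$.

Fix a value of $(\cF_{j-1},B_j)$. Let $\nu$ be the distribution of $Y_j$ given this value, and let $\mu$ be its distribution given only the value of $\cF_{j-1}$. Under $\mu$ the arrivals are independent, so
$$\ln\E_\mu e^U=\sum_i\Big(\ln\big(1+\lambda_j(e^{u_i}-1)\big)-\lambda_ju_i\Big)\le\lambda_j\sum_i(e^{u_i}-1-u_i)\le\lambda_j\sum_iu_i^2.$$
The average of $D(\nu\|\mu)$ over $(\cF_{j-1},B_j)$ is $I_j$. Thus \eqref{eq:DV} and Claim 2 give
\begin{equation}\label{eq:Uupper}
\E U\le I_j+\frac{\lambda_j}{16}\sum_i\E\,V_{j,i}(T_j).
\end{equation}

On the other hand, $f_{j,i}$ ignores $i$. So the event $\{i\notin R\}$ is independent of everything else in the $i$-th summand of $U$. Also, $\tau(i)=j$ implies $i\notin T_j$. By Claim 2,
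\begin{equation}\label{eq:Uexact}
\E U=\frac{1-\sigma}4\sum_i\E\Big[G_{j,i}(T_j)\big(\one\{\tau(i)=j\}-\lambda_j\one\{i\notin T_j\}\big)\Big].
\end{equation}
Combine \eqref{eq:Uupper} and \eqref{eq:Uexact}, sum over $j\in J$, and apply Claim 1. The lemma follows because $4/(1-\sigma)\le16/3$.
\end{proof}

We now apply Lemma \ref{lem:predict} in both directions of time. For $j\in J$ put
$$\lambda_j'=\lambda_{M+1-j}\qquad\text{and}\qquad p_j=\frac{\lambda_j}{\lambda_j+\lambda_j'}.$$
By \eqref{eq:lambda}, $p_j\in[\frac14,\frac34]$.

\begin{lemma}\label{lem:bias}
Let $M$ be sufficiently large in terms of $N$ and $\eps$. Let $A_1\subseteq\dots\subseteq A_M\subseteq\cX$ be arbitrary functions of $\tau$, and let $S_j=A_j\cup Y_j$. Then for all $0<s\le1$,
$$\frac1{|J|}\sum_{j\in J}\Gamma_{s,p_j}(S_j)\le\frac{2000N\eps^2}s.$$
\end{lemma}

\begin{proof}
Fix $s$ and abbreviate $\Gamma_j=\Gamma_{s,p_j}(S_j)$. With $Z=\Nz_{s,p_j}(S_j)$, define
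$$g_{j,i}(z)=\PP\big(i\in S_j\mid Z\setminus\{i\}=z\setminus\{i\}\big)-p_j.$$
This function ignores $i$ and takes values in $[-1,1]$. Let $G_{j,i}$ and $V_{j,i}$ be as in Lemma \ref{lem:predict}. By the definition of conditional probability,
\begin{equation}\label{eq:Gamma}
\Gamma_j=\sum_i\E\,V_{j,i}(S_j)=\sum_i\E\Big[G_{j,i}(S_j)\big(\one\{i\in S_j\}-p_j\big)\Big].
\end{equation}

\noindent\textbf{Forward direction.} We apply Lemma \ref{lem:predict} and then replace $T_j$ by $S_j$. These sets differ with probability at most $N/M$. So each term carrying a factor $\lambda_j$ changes by $O(N/M^2)$. As $G_{j,i}$ ignores $i$, the term $G_{j,i}(T_j)\one\{\tau(i)=j\}$ changes only if both $i$ and some other element arrive at time $j$. This has probability at most $N/M^2$. Hence
\begin{multline}\label{eq:fw}
\sum_{j\in J}\sum_i\E\Big[G_{j,i}(S_j)\big(\one\{\tau(i)=j\}-\lambda_j\one\{i\notin S_j\}\big)\Big]\\
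\le\frac{192N\eps^2}s+\frac13\sum_{j\in J}\lambda_j\Gamma_j+O\Big(\frac{N^2}M\Big),
\end{multline}
with an absolute implied constant.
\medskip

\noindent\textbf{Backward direction.} Let $\tau'(i)=M+1-\tau(i)$ for $i\notin\cX$, and $\tau'(i)=*$ for $i\in\cX$. Then $\tau'$ has the same distribution as $\tau$, and each determines the other. For $k=M+1-j$ put
$$A_k'=\cX\setminus A_j,\qquad p_k'=1-p_j,\qquad g_{k,i}'(z)=-g_{j,i}([N]\setminus z),$$
the last two for $j\in J$. The sets $A_k'$ increase with $k$. For these data, the set $T_k$ of Lemma \ref{lem:predict} is
$$A_k'\cup\{i\notin\cX:\tau(i)>j\}=[N]\setminus S_j.$$
Taking complements turns $\Nz_{s,p_j}$ into $\Nz_{s,1-p_j}$. So Lemma \ref{lem:predict} gives
\begin{multline}\label{eq:bw}
\sum_{j\in J}\sum_i\E\Big[G_{j,i}(S_j)\big(\lambda_j'\one\{i\in S_j\}-\one\{\tau(i)=j\}\big)\Big]\\
\le\frac{192N\eps^2}s+\frac13\sum_{j\in J}\lambda_j'\Gamma_j.
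\end{multline}

When we add \eqref{eq:fw} and \eqref{eq:bw}, the terms $\one\{\tau(i)=j\}$ cancel. By the choice of $p_j$,
$$\lambda_j'\one\{i\in S_j\}-\lambda_j\one\{i\notin S_j\}=(\lambda_j+\lambda_j')\big(\one\{i\in S_j\}-p_j\big).$$
So by \eqref{eq:Gamma}, the left-hand sides add up to $\sum_{j\in J}(\lambda_j+\lambda_j')\Gamma_j$. Rearranging,
$$\sum_{j\in J}(\lambda_j+\lambda_j')\Gamma_j\le\frac{576N\eps^2}s+O\Big(\frac{N^2}M\Big).$$
By \eqref{eq:lambda}, $\lambda_j+\lambda_j'\ge1/M=1/(3|J|)$. Thus the average of $\Gamma_j$ over $J$ is at most $1728N\eps^2/s+O(N^2/M)$. For large $M$ the error term is at most $N\eps^2$, whatever the value of $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\cB\subseteq Q_N$ be an $n$-blocker. If $n>N/2$, the bound follows from $\beta(N,n)\ge2^{-n}$. So assume that $\eps:=n/N\le1/2$, and take $\tau$ as in Section \ref{sec:predict}, with $M$ as in Lemma \ref{lem:bias}.

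Suppose that $|\cX|\ge n$. Order $\cY=[N]\setminus\cX$ by arrival time, breaking ties by the natural order. Fix sets $X_0\subseteq X_1\subseteq\cdots$ as provided by Lemma \ref{lem:chain}, and put $A_j=X_{|Y_j|}$. Then $S_j=A_j\cup Y_j\in\cB$ for all $j$. If $|\cX|<n$, put $A_j=\varnothing$ for all $j$.

The size of $\cX$ is binomially distributed with integer mean $n$, so $n$ is a median. Consequently,
\begin{equation}\label{eq:half}
\PP(S_j\in\cB)\ge\tfrac12\qquad\text{for every }j.
\end{equation}

Now apply Lemma \ref{lem:area} to each $S_j$ with $j\in J$, noting that $p_j(1-p_j)\ge3/16$. We use the trivial bound $\Gamma_{s,p_j}(S_j)\le N$ for $s\le\eps^2$, and Lemma \ref{lem:bias} for $s\ge\eps^2$. This gives
\begin{align*}
\frac1{|J|}\sum_{j\in J}D(S_j\|\mu_{p_j})&\le\frac{16}3\left(N\int_0^{\eps^2}\ln\frac1s\,ds+2000N\eps^2\int_{\eps^2}^1\frac{\ln(1/s)}s\,ds\right)\\
&=\frac{16}3N\eps^2\left(1+2\ln\frac1\eps+4000\ln^2\frac1\eps\right)\\
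&\le22000\,\frac{n^2}N\ln^2\frac{eN}n.
\end{align*}
Choose $j\in J$ for which $D(S_j\|\mu_{p_j})$ is at most the average. By \eqref{eq:event} and \eqref{eq:half},
$$\mu_{p_j}(\cB)\ge\frac14\exp\big(-2D(S_j\|\mu_{p_j})\big)\ge\frac14\exp\left(-44000\,\frac{n^2}N\ln^2\frac{eN}n\right).$$
Finally, $\mu_{p_j}(\cB)$ is a convex combination of the densities $d_k(\cB)$, so one of them is at least as large.
\end{proof}

\section{Upper bound on $\beta(N,n)$}\label{sec:upper}

\subsection{Blocking a band of layers}

The following construction adapts the argument by which Gajdzica, Hodor and Micek \cite{GHM} exclude a red $Q_n$. Like theirs, it is based on Talagrand's random monotone formula \cite{Tal}. We state it for a band of layers, as this is needed in Section \ref{sec:size}.

\begin{lemma}\label{lem:band}
Let $n,w,r$ be positive integers, and let $a\ge0$ be an integer. Suppose that $n\le w$, $a+w\le N$ and
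$$\ln(4N)\le r\le\frac{n^2}{500w}.$$
Then there is a family $\cB\subseteq Q_N$ with $\sum_kd_k(\cB)\le e^{-r}$ that meets every copy of $Q_n$ contained in layers $a,\dots,a+w$.
\end{lemma}

\begin{proof}
The assumptions imply $n\ge500$. Put
$$W=\lfloor n/110\rfloor,\qquad m=\lfloor w/W\rfloor+1,\qquad x=r/W.$$
Then $W\ge n/220$ and $m\le221w/n$, so $mr\le n/2$. Also $n/(2W)\ge55>e^4$. For $0\le j<m$, \textit{window} $j$ consists of the vertices $S$ with $a+jW\le|S|<a+(j+1)W$.

For each such $j$ we choose a random family $\cT_j$. Each $F\subseteq[N]$ belongs to $\cT_j$ independently with probability $1-e^{-\omega_j(F)}$, where
$$\omega_j(F)=e^{-2r}x^{|F|}(1+x)^{-a-(j+1)W}.$$
Let $\cB$ consist of the vertices that lie in some window $j$ and contain a member of $\cT_j$. For a vertex $S$ in window $j$,
$$\PP(S\in\cB)\le\sum_{F\subseteq S}\omega_j(F)=e^{-2r}(1+x)^{|S|-a-(j+1)W}\le e^{-2r}.$$
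So the expectation of $\sum_kd_k(\cB)$ is at most $(N+1)e^{-2r}\le e^{-r}/2$. By Markov's inequality, $\sum_kd_k(\cB)\le e^{-r}$ with probability at least $1/2$.
\medskip

\noindent\textbf{Claim:} With probability greater than $1/2$ the following holds. For all $0\le j<m$ and all disjoint $P,U\subseteq[N]$ with $|P|\ge a+jW$ and $|U|\ge n/2$, there is an $F\in\cT_j$ with $F\subseteq P\cup U$ and $|F\cap U|=r$.

\noindent\textit{Proof of the Claim:} Fix $j$, $P$ and $U$. The sum of $\omega_j(F)$ over all $F\subseteq P\cup U$ with $|F\cap U|=r$ is
$$e^{-2r}(1+x)^{|P|-a-(j+1)W}\binom{|U|}rx^r\ge e^{-2r}e^{-xW}\left(\frac{nx}{2r}\right)^r=e^{-3r}\left(\frac n{2W}\right)^r\ge e^r.$$
Since $e^r\ge4N$, the probability that no such $F$ lies in $\cT_j$ is at most $e^{-4N}$. There are at most $(N+1)3^N$ triples $(j,P,U)$, and the claim follows by a union bound.
\medskip

Fix an outcome with both properties. Suppose that some copy of $Q_n$ in layers $a,\dots,a+w$ avoids $\cB$, and let $\cX$ and $\phi$ be as in Lemma \ref{lem:embed}. We construct sets $X_0,\dots,X_m\subseteq\cX$ with
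$$|X_j|=jr\qquad\text{and}\qquad|\phi(X_j)|\ge a+jW.$$
Start with $X_0=\varnothing$. Given $X_j$ with $j<m$, let $P=\phi(X_j)$ and $U=\cX\setminus X_j$. These sets are disjoint, and $|U|\ge n-mr\ge n/2$. Take $F$ as in the Claim and put $X_{j+1}=X_j\cup(F\cap U)$.

Then $\phi(X_{j+1})$ contains $P$ and $F$. It is not in $\cB$, so it is not in window $j$. As it has at least $a+jW$ elements, it must have at least $a+(j+1)W$. In the end we obtain $|\phi(X_m)|\ge a+mW>a+w$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:upper} and Corollary \ref{cor:ES}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $c=1/5000$. Apply Lemma \ref{lem:band} with $a=0$, $w=N$ and $r=\lfloor n^2/(500N)\rfloor$. This is possible because
$$r\ge\frac{n^2}{1000N}\ge5\ln n\ge\ln(4N).$$
The resulting family is an $n$-blocker of density at most $e^{-r}$ in each layer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ES}]
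If $c$ is small and $n\ge1$ is as in the first statement, Theorem \ref{thm:lower} gives $\beta(N,n)>\frac14\sqrt\eta\ge\eta$. So the blue vertices do not form an $n$-blocker.

For the second statement let $n=\lceil C\sqrt{N\ln(1/\eta)}\rceil$. If $n>N$, color every vertex red. Otherwise $n^2/N\ge C^2\ln(1/\eta)\ge C^2\ln n$. For large $C$, Theorem \ref{thm:upper} then applies and gives $\beta(N,n)\le\eta$. Color an optimal blocker blue and all other vertices red.
\end{proof}

\section{Bounds on $b(N,n)$ and $R(A_t,Q_n)$}\label{sec:size}

A small blocker can afford to contain all layers far from the middle. Leaving out a central band of width $w$, these layers make up a fraction of about $e^{-w^2/(2N)}$ of the lattice. Blocking the band costs a fraction of about $e^{-n^2/w}$. The two costs balance at $w=(n^2N)^{1/3}$.

\subsection{Proof of Theorem \ref{thm:size}}

\begin{proof}[Proof of Theorem \ref{thm:size}]
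By choosing the constant in the hypothesis small, we may assume that $\Delta/\ln(4N)$ exceeds any given absolute constant.

For the upper bound let
$$w=\lceil(n^2N)^{1/3}\rceil,\qquad a=\lfloor(N-w)/2\rfloor,\qquad r=\lfloor n^2/(500w)\rfloor.$$
Then $n\le w\le N$ and $r\ge\Delta/2000\ge\ln(4N)$. Take the family from Lemma \ref{lem:band} and add all vertices outside layers $a,\dots,a+w$. The result is an $n$-blocker. The sizes of the added vertices differ from $N/2$ by at least $w/2$. So by Hoeffding's inequality,
$$\frac{b(N,n)}{2^N}\le e^{-r}+2e^{-w^2/(2N)}\le3e^{-\Delta/2000}.$$

For the lower bound let $\ell=\ln(eN/n)$, so that $1\le\ell\le N/n$. Put
$$w=\lceil(n^2N\ell^2)^{1/3}\rceil\qquad\text{and}\qquad a=\lfloor(N-w)/2\rfloor.$$
Again $n\le w\le N$. Let $\cB$ be an $n$-blocker, and choose disjoint sets $P,V\subseteq[N]$ of sizes $a$ and $w$ uniformly at random.

The family $\{Z\subseteq V:P\cup Z\in\cB\}$ is an $n$-blocker in the Boolean lattice on $V$. So the sum of its layer densities is at least $\beta(w,n)$. Its expected density in layer $k$ is $d_{a+k}(\cB)$. Therefore
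$$\sum_{k=0}^wd_{a+k}(\cB)\ge\beta(w,n).$$
Layer $a$ is a smallest one among layers $a,\dots,a+w$. Let $H_2$ be the binary entropy function. The standard estimates $\binom Na\ge2^{NH_2(a/N)}/(N+1)$ and $H_2(x)\ge4x(1-x)$, together with Theorem \ref{thm:lower}, give
$$|\cB|\ge\binom Na\beta(w,n)\ge\frac{2^{N-(w+1)^2/N}}{4(N+1)}\exp\left(-C\,\frac{n^2\ell^2}w\right).$$
Each of $(w+1)^2/N$, $n^2\ell^2/w$ and $\ln(4N+4)$ is $O(\Delta\ell^{4/3})$. This completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cor:anti}}

\begin{proof}[Proof of Corollary \ref{cor:anti}]
For $x\ge n$ write
$$\Delta(x)=(n^4/x)^{1/3}\qquad\text{and}\qquad E(x)=\Delta(x)\ln^{4/3}(ex/n).$$
Since $y^{-1/3}(1+\ln y)^{4/3}$ is bounded for $y\ge1$, there is a constant $C_0$ with $E(x')\le C_0E(x)$ for all $x'\ge x\ge n$. In particular, $\Delta(L)\le E(L)\le C_0n\le C_0L$. So both values of $N$ used below are $O(L)$. If the constant in the hypothesis is small enough, then Theorem \ref{thm:size} applies to them, and $\Delta(L)\ge\log_2(N+1)$ is as large as we wish. Let $c_1$ and $C_1$ be the constants in the bounds of Theorem \ref{thm:size}, with $c_1\le1$.

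First let $N=\lceil L+c_1\Delta(L)/4\rceil$. Then $N\le3L$, so $\Delta(N)\ge\Delta(L)/2$ and
$$b(N,n)\le2^{N-c_1\Delta(L)/2}<t.$$
Color a smallest blocker blue and the remaining vertices red. There is no red $Q_n$, and there are fewer than $t$ blue vertices. Hence $R(A_t,Q_n)>N$.

Now let $N=\lceil L+(C_0C_1+1)E(L)\rceil$. In a coloring of $Q_N$ without a red $Q_n$, the number of blue vertices is at least
$$2^{N-C_1E(N)}\ge2^{L+E(L)}\ge(N+1)t.$$
So some layer has $t$ blue vertices, and these form an antichain. Hence $R(A_t,Q_n)\le N$.
\end{proof}

\section{Summary of the approach}\label{sec:summary}

\subsection{Proof techniques}

The proof of Theorem \ref{thm:lower} belongs to what Winter \cite{W3} calls the chain approach, which goes back to \cite{GMT}. The applications in \cite{GMT,W3} fix the set $\cX$ and count chains with common vertices. With $\cX$ fixed one cannot obtain a density much above $2^{-n}$, because the vertices with a prescribed trace on $\cX$ already supply a chain for every ordering. We therefore choose $\cX$ at random and hide it in noise. Lemma \ref{lem:mono} then bounds the information carried by the whole process $A_1\subseteq A_2\subseteq\cdots$ in terms of its final state.

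Some ingredients have counterparts elsewhere. The likelihood ratio in Lemma \ref{lem:mono} is that of a planted model, as in the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Lemma \ref{lem:area} is a form of the generalized area theorem of M\'easson, Montanari, Richardson and Urbanke \cite{MMRU}. The cancellation between \eqref{eq:fw} and \eqref{eq:bw} is modelled on the time reversal formula for diffusions, see F\"ollmer \cite{Fol}. The upper bound, as already noted, follows \cite{GHM}.

\subsection{Open problems}

We expect that the construction, rather than Theorem \ref{thm:lower}, gives the right order of the exponent.

\begin{conjecture}\label{conj}
There are constants $c,C>0$ such that $\beta(N,n)\ge c\exp(-Cn^2/N)$ for all $1\le n\le N$.
\end{conjecture}

\noindent Conjecture \ref{conj} would give a red Boolean lattice of dimension $\omega(\sqrt N)$ whenever blue has density $o(1)$. Winter's conjecture $R(Q_n,Q_n)=o(n^2)$ requires in addition that colorings be handled in which both colors have constant density. Our argument says nothing about those.

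Theorem \ref{thm:lower} also holds for families that meet all weak (non-induced) copies of $Q_n$, since every induced copy is a weak one. The proof of Lemma \ref{lem:band}, however, relies on Lemma \ref{lem:embed}. We do not know for which $N$ the exponent $n^2/N$ remains correct for weak copies.

\end{document}
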